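\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\T}{\mathcal T}
\newcommand{\Pos}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}

\title[The Kauffman polynomial of arborescent links]
{The Kauffman polynomial is finite--to--one on arborescent links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use the $2$--strand Birman--Wenzl--Murakami algebra to compute the highest term in $z$ of the Kauffman polynomial $F(a,z)$ of every arborescent link. The coefficient of this term has all its monomials of one sign, and its degree $d$ is related to the crossing number $c$ by $d\le c\le 2d$. Hence only finitely many arborescent links have a given Kauffman polynomial, or even a given $Q$ polynomial, and no non--trivial arborescent link has the polynomial of an unlink.
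\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the amount of topological information retained by the Markov trace on the Birman--Wenzl--Murakami (BMW) algebras.

\subsection{Background}
The BMW algebras \cite{BW,Mur} carry a trace which produces Kauffman's link polynomial $F(a,z)$ \cite{Kau}. Their structure is well understood, even in the cyclotomic case: over admissible integral domains, Goodman and Hauschild Mosley \cite{GH} proved that the cyclotomic algebras are free and identified them with tangle algebras, and they computed the weights of the trace in the generic case. Results of this kind express the polynomial of a link as a sum of characters. They do not say how much of the sum can cancel. Two old questions turn on this point; see \cite[Problem 1.91]{Kirby}.
\begin{enumerate}
\item Is there a non--trivial knot with $F=1$?
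\item Are there infinitely many knots with the same polynomial $F$?
\end{enumerate}
For the Jones and HOMFLYPT polynomials, the analogue of (2) was answered affirmatively by Kanenobu \cite{Kan1}. For the specialization $Q(z)=F(1,z)$ of Brandt, Lickorish, Millett and Ho \cite{BLM}, both answers are affirmative, since Miyazawa \cite{Miy} found infinitely many prime knots with $Q=1$. For $F$ itself both questions are, to our knowledge, open; see \cite{Ito,Mat} for recent work.

\subsection{Arborescent links}
A link is \emph{arborescent}, or algebraic in the sense of Conway \cite{Con,BS}, if it is the closure of a tangle built from single crossings by sums and rotations. The class includes the $2$--bridge, pretzel and Montesinos links, the Borromean rings, and the Conway and Kinoshita--Terasaka knots. An arborescent diagram can fail to alternate at every stage of its construction, and at each such stage the expected leading terms of the polynomial can cancel. The problem is to show that these cancellations do not accumulate without bound.

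\subsection{Results}
We show that both questions have negative answers within the class of arborescent links, and that this is already true for $Q$. We do not settle the questions for arbitrary links.

The main result is Theorem \ref{thm:main}. If $L$ is arborescent, with crossing number $c(L)$, then $F_L$ and $Q_L$ have the same degree $d$ in $z$, and
\[
d\le c(L)\le 2d .
\]
For prime non--split links the upper bound improves to $(5d+2)/3$. Behind this is an explicit formula for the whole term of degree $d$, in terms of a weighted tree describing $L$ (Theorem \ref{thm:top}). As a consequence, the crossing number of a connected sum of arborescent knots is at least half the sum of the crossing numbers of the summands.

The method is as follows. The $2$--strand algebra has three one--dimensional representations, so a tangle has three coordinates. The sum of tangles multiplies coordinates, and rotation acts by a $3\times 3$ matrix whose first row consists, up to a scalar, of the weights of the Markov trace. Put $z=q+q\inv$. At $q=\infty$, two of the three columns of this matrix have positive leading terms. We find a condition on a tangle, called \emph{regularity}, under which the remaining column is harmless, and show that the condition propagates along a reduced tree.

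\subsection{Related work, and acknowledgments}
For a reduced prime alternating diagram with $c$ crossings, Kidwell \cite{Kid} and Thistlethwaite \cite{Thi} showed that the degree is $c-1$ and that the leading coefficient is positive. Lickorish and Thistlethwaite \cite{LT} used the Kauffman and Jones polynomials to find the crossing numbers of Montesinos links. The work closest to ours is that of Kidwell and Stanford \cite{KS}. They computed the leading terms of rational tangles, and obtained the degree $N-\min(r,s)-1$ for a closed row of $r$ positive and $s$ negative vertical rational tangles with $N$ crossings in all. Our formula extends theirs from star--shaped trees to all trees.

Calculating with arborescent links in a basis which diagonalizes the crossing is a standard device. The idea of controlling a representation by a positivity condition on leading coefficients comes from Krammer's proof of linearity for the four--strand braid group \cite{Kra}. The moves on trees in Section \ref{sec:trees} belong to the calculus of Bonahon and Siebenmann \cite{BS}; we prove the small part of it that we need.

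\section{Preliminaries}

\subsection{The Kauffman polynomial}\label{sec:kauffman}
Let $\Lambda$ be the regular isotopy invariant of unoriented link diagrams which equals $1$ on a circle, is multiplied by $a^{\pm1}$ when a curl is added, and satisfies
\[
\Lambda(D_+)+\Lambda(D_-)=z\bigl(\Lambda(D_0)+\Lambda(D_\infty)\bigr).
\]
The Kauffman polynomial $F_L(a,z)$ is $\Lambda$ of a diagram of $L$, multiplied by a power of $a$ determined by the writhe. Put $Q_L(z)=F_L(1,z)$. (The skein relation in \cite{GH} has different signs; the two versions are equivalent by a change of variables.) We use the following facts from \cite{Kau,BLM}.
\begin{enumerate}
\item $F$ is multiplicative under connected sum.
\item The $2$--component unlink has polynomial $\delta=(a+a\inv)z\inv-1$.
\item If $L$ has $\mu$ components, the lowest power of $z$ in $Q_L$ is $z^{1-\mu}$.
\item If $c(L)>0$, then $\deg Q_L\le c(L)-1$.
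\end{enumerate}

\subsection{Tangles}
All tangles are unoriented and have four endpoints, at the corners of a square. We write $\cong$ for ambient isotopy fixing the endpoints. The \emph{product} $AB$ is Conway's sum, with $A$ placed to the left of $B$. Its identity $1$ consists of two horizontal arcs. Let $e$ denote two vertical arcs, and let $g$ and $g\inv$ be the crossings of slopes $+1$ and $-1$. Let $R$ be rotation of the square through a right angle. Thus
\[
R(1)=e,\qquad R(e)=1,\qquad R(g^{\pm1})=g^{\mp1}.
\]
The closure $N(T)$ joins the two upper endpoints of $T$, and the two lower ones. The closure $D(T)$ joins the two left endpoints, and the two right ones. As diagrams on the sphere,
\begin{equation}\label{eq:closures}
\begin{gathered}
N(AB)=N(BA),\qquad N(A\,R(B))=N(R(A)\,B),\\
N(eA)=D(A),\qquad D(R(A))=N(A),\qquad D(AB)=D(A)\,\#\,D(B).
\end{gathered}
\end{equation}

\begin{definition}
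The \emph{arborescent tangles} are those obtained from $1$, $g$, $g\inv$ by products and rotations $R$. An \emph{arborescent link} is a link isotopic to $N(T)$ for some arborescent tangle $T$.
\end{definition}

Let $V$ be the group of order four generated by the half turns of space about the horizontal and vertical axes of the square. It contains $R^2$, is normalized by $R$, and fixes $1$, $g$ and $g\inv$.

\begin{lemma}\label{lem:moves}
For any tangle $T$ and $\eps=\pm1$, there are $\varphi_1,\varphi_2,\varphi_3\in V$ such that
\begin{enumerate}
\item $g^\eps\,T\cong\varphi_1(T)\,g^\eps$,
\item $R\bigl(R(T)\,g^\eps\bigr)\cong R\bigl(\varphi_2(T)\,g^{-\eps}\bigr)\,g^{-\eps}$,
\item $R(T)\,g^\eps\cong R\bigl(R(\varphi_3(T)\,g^{-\eps})\,g^{-\eps}\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rotation, and multiplication by $g$ on either side, are induced by homeomorphisms of the ball preserving the set of four endpoints. The effect of such a homeomorphism on isotopy classes of tangles depends only on its class in the mapping class group of the four--punctured sphere. This group acts on slopes through $\mathrm{PSL}_2(\mathbb Z)$, with kernel $V$ \cite[Proposition 2.7]{FM}. Multiplication by $g$ acts by $f\mapsto f+1$, and $R$ acts by $f\mapsto-1/f$. So it suffices to compare the actions on slopes. Both sides of (1) act by $f\mapsto f+\eps$, both sides of (2) by $f\mapsto f/(1-\eps f)$, and both sides of (3) by $f\mapsto\eps-1/f$.
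\end{proof}

As usual, we call the isotopy in (1) a \emph{flype}.

\subsection{Weighted trees}\label{sec:trees}
A \emph{weighted tree} is a finite tree $\Gamma$ with an integer $n_v$ at each vertex $v$. Choose a root $p$. We define a set $\T_v$ of tangles for each vertex, working from the leaves towards the root. The set $\T_v$ consists of all products, in any order, of
\begin{enumerate}
\item one factor $R(T_c)$, with $T_c\in\T_c$, for each child $c$ of $v$, and
\item any number of powers of $g$, with total exponent $n_v$.
\end{enumerate}
A link has \emph{type $\Gamma$} if it is isotopic to $N(T)$ for some $T\in\T_p$.

\begin{lemma}\label{lem:trees}\mbox{}
\begin{enumerate}
\item The sets $\T_v$ and $R(\T_v)$ are stable under $V$.
\item The class of links of type $\Gamma$ does not depend on the root.
\item Every arborescent link has type $\Gamma$ for some $\Gamma$.
\end{enumerate}
\end{lemma}

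\begin{proof}
An element of $V$ preserves or reverses the order of a product, and $R$ normalizes $V$. This gives (1) by induction.

For (2), let $c$ be a child of $p$ and let $T\in\T_p$. After a cyclic permutation of the factors, $N(T)=N(A\,R(B))$ with $B\in\T_c$. By \eqref{eq:closures} this equals $N(R(A)\,B)$, and $R(A)\,B$ is one of the tangles associated with the root $c$.

For (3), the tangles $1$ and $g^{\pm1}$ come from one--vertex trees. Taking a product merges the roots and adds their weights. Applying $R$ attaches a new root of weight $0$.
\end{proof}

By (1), flypes can be used to distribute the powers of $g$ at a vertex in any way we like, without leaving the set $\T_v$.

\begin{definition}
A weighted tree is \emph{reduced} if $|n_v|\ge2$ for every vertex $v$ of valence at most $2$.
\end{definition}

\begin{lemma}\label{lem:reduction}
Every arborescent link is a connected sum of finitely many links, each of which is a $2$--component unlink or has type $\Gamma$ for some reduced tree $\Gamma$. (The empty sum is the unknot.)
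\end{lemma}

\begin{proof}
Let $L$ have type $\Gamma$, and use induction on the number of vertices. If $\Gamma$ is not reduced, choose a vertex $v$ of valence at most $2$ with $|n_v|\le1$. If $v$ is the only vertex, then $L$ is an unknot or a $2$--component unlink. Otherwise take a neighbor $p$ of $v$ as the root, and consider the factor $R(T_v)$ of $T_p$.

Suppose $v$ has valence $1$. If $n_v=\eps=\pm1$, then $R(T_v)\cong g^{-\eps}$, so we may delete $v$ and subtract $\eps$ from $n_p$. If $n_v=0$, then $R(T_v)\cong e$. By \eqref{eq:closures}, and because $D(g^n)$ is an unknot, $L$ is then a connected sum of the links $N(T_c)$, where $c$ runs over the other children of $p$.

Suppose $v$ has valence $2$, with child $c$. After flypes, $T_v=R(T_c)\,g^{n_v}$. If $n_v=0$, then $R(T_v)=R^2(T_c)\in\T_c$, so we may delete $v$ and merge $c$ with $p$. If $n_v=\eps=\pm1$, then Lemma \ref{lem:moves}(2) allows us to delete $v$, join $c$ to $p$, and subtract $\eps$ from both $n_c$ and $n_p$.

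In every case the induction hypothesis applies.
\end{proof}

\section{Representations of the 2--strand algebra and regularity}

\subsection{The rotation matrix}
Let $K=\mathbb Q(a,q)$ and put $z=q+q\inv$. Let $W$ be the $K$--span of tangle diagrams, modulo regular isotopy and the local relations satisfied by $\Lambda$. This is the $2$--strand BMW algebra. It is commutative, with basis $\{1,g,e\}$ \cite{BW,Mor}, and
\[
g+g\inv=z(1+e),\qquad ge=a\inv e,\qquad e^2=\delta e .
\]
(The opposite convention for curls exchanges $a$ and $a\inv$.) Rotation induces a linear map $R$ on $W$.

The algebra $W$ has three one--dimensional representations, which we write as $T\mapsto T_0,\,T_+,\,T_-$. For $T=x\,1+w\,g+y\,e$ they are
\begin{equation}\label{eq:chars}
T_0=x+a\inv w+\delta y,\qquad T_+=x+qw,\qquad T_-=x+q\inv w .
\end{equation}
Evaluating on the basis shows that $\Lambda(D(T))=T_0$. Hence
\begin{equation}\label{eq:N}
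\Lambda(N(T))=(RT)_0 .
\end{equation}

A non--zero $f\in K$ has an expansion $f=\lambda q^d+O(q^{d-1})$ at $q=\infty$, with $0\ne\lambda\in\mathbb Q(a)$. We call $d=\deg f$ its \emph{degree}, $\lambda$ its \emph{leading coefficient}, and $\lambda q^d$ its \emph{leading term}. Put $\deg0=-\infty$. For a Laurent polynomial in $z$, these are the usual degree and leading coefficient in $z$. Write $b=a+a\inv$.

\begin{lemma}\label{lem:matrix}
In the coordinates $(T_0,T_+,T_-)$, regarded as a column, the entries of the matrix of $R$ have leading terms
\[
\begin{pmatrix}
-1& b\,q\inv& b\,q\inv\\
-1& a\inv q\inv&1\\
-1&1&a\,q\inv
\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
Put $\kappa=q-q\inv$. Solving \eqref{eq:chars} gives
\[
\kappa w=T_+-T_-,\qquad \kappa x=qT_--q\inv T_+,
\]
\[
\delta\kappa y=\kappa T_0+(q\inv-a\inv)T_++(a\inv-q)T_- .
\]
Since $RT=y\,1+w\,g\inv+x\,e$, its coordinates are $y+aw+\delta x$, $\ y+q\inv w$, and $y+qw$. Therefore
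\begin{align*}
\delta\kappa\,(RT)_0&=\kappa T_0+(q\inv-a\inv+a\delta-q\inv\delta^2)\,T_++(a\inv-q-a\delta+q\delta^2)\,T_-,\\
\delta\kappa\,(RT)_+&=\kappa T_0+(q\inv-a\inv+q\inv\delta)\,T_++(a\inv-q-q\inv\delta)\,T_-,\\
\delta\kappa\,(RT)_-&=\kappa T_0+(q\inv-a\inv+q\delta)\,T_++(a\inv-q-q\delta)\,T_- .
\end{align*}
Now $\delta=-1+bq\inv+O(q^{-3})$ and $\delta^2=1-2bq\inv+O(q^{-2})$. So the coefficients of $(T_+,T_-)$ in the three lines have leading terms $(-b,-b)$, $(-a\inv,-q)$ and $(-q,-a)$. Divide by $\delta\kappa$, whose leading term is $-q$.
\end{proof}

\subsection{Regular elements}
Let $\Pos$ be the set of non--zero Laurent polynomials in $a$ with non--negative integer coefficients. It is closed under sums and products.

For $T\in W$ with $T_+$ and $T_-$ non--zero, let $X(T)$ and $Y(T)$ be the leading coefficients of $T_+$ and $T_-$, and put
\[
h(T)=\tfrac12(\deg T_++\deg T_-),\qquad u(T)=\deg T_+-\deg T_-,
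\]
\[
M(T)=\max(\deg T_+,\deg T_-)=h(T)+\tfrac12|u(T)| .
\]

\begin{definition}
Let $k\ge0$ be an integer. An element $T\in W$ is \emph{$k$--regular} if $T_+$ and $T_-$ are non--zero, $X(T)$ and $Y(T)$ lie in $\Pos$, and
\[
\deg T_0\le h(T)-k/2 .
\]
\end{definition}

\begin{lemma}\label{lem:product}\mbox{}
\begin{enumerate}
\item The element $g^n$ is $0$--regular, with $h=0$, $u=2n$ and $X=Y=1$.
\item The product of a $k$--regular and a $k'$--regular element is $(k+k')$--regular. Under products, $h$ and $u$ add, while $X$ and $Y$ multiply.
\end{enumerate}
\end{lemma}

\begin{proof}
The coordinates of $g^n$ are $(a^{-n},q^n,q^{-n})$, and each coordinate is multiplicative.
\end{proof}

\begin{proposition}\label{prop:rotation}
Let $T$ be $k$--regular, and write $h,u,M,X,Y$ for its invariants.
\begin{enumerate}
\item If $k+|u|\ge3$, then $(RT)_0$ has degree $M-1$. Its leading coefficient is $bX$, $\,b(X+Y)$ or $bY$, according as $u>0$, $u=0$ or $u<0$.
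\item If $k\ge2$ or $|u|\ge3$, then $RT$ is $1$--regular, with
\[
u(RT)=-\sgn u,\qquad h(RT)=M-\tfrac12|\sgn u| .
\]
The leading coefficients $X'=X(RT)$ and $Y'=Y(RT)$ are as follows.
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
 &u\ge2&u=1&u=0&u=-1&u\le-2\\ \hline
X'&a\inv X&a\inv X+Y&Y&Y&Y\\
Y'&X&X&X&X+aY&aY
\end{array}
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Regularity gives $\deg T_0\le M-\frac12(k+|u|)$. Degrees are integers, so
\begin{equation}\label{eq:small}
\deg T_0\le M-2\qquad\text{if } k+|u|\ge3 .
\end{equation}
By Lemma \ref{lem:matrix}, the contributions of $T_+$ and $T_-$ to each coordinate of $RT$ have leading coefficients in $\Pos$. In particular they cannot cancel each other.

Their contribution to $(RT)_0$ has degree $M-1$, and has the leading coefficient stated in (1). By \eqref{eq:small} the contribution of $T_0$ has smaller degree. This proves (1).

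For (2), suppose first that $u>0$. Then $k+|u|\ge3$, so \eqref{eq:small} and (1) apply. We have $\deg T_+=M$ and $\deg T_-=M-u$. By Lemma \ref{lem:matrix}, $(RT)_-$ has leading term $Xq^M$. The coordinate $(RT)_+$ has leading term $a\inv Xq^{M-1}$ if $u\ge2$, and $(a\inv X+Y)q^{M-1}$ if $u=1$. Thus $u(RT)=-1$ and $h(RT)=M-\frac12$. Since $\deg(RT)_0=M-1$, the element $RT$ is $1$--regular.

The case $u<0$ is the same, with $+$ and $-$ exchanged and $a$ replaced by $a\inv$.

Finally suppose that $u=0$. Then $k\ge2$, so $\deg T_0\le M-1$. By Lemma \ref{lem:matrix}, $(RT)_+$ and $(RT)_-$ have leading terms $Yq^M$ and $Xq^M$, while $\deg(RT)_0\le M-1$. So $u(RT)=0$, $h(RT)=M$, and $RT$ is $1$--regular.
\end{proof}

\section{The highest term of the Kauffman polynomial}\label{sec:top}

Let $\Gamma$ be a reduced weighted tree with any root $p$. Working from the leaves towards the root, define $u_v\in\mathbb Z$ and $X_v,Y_v\in\Pos$ by
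\[
u_v=2n_v-\sum_c\sgn u_c,\qquad X_v=\prod_cX'_c,\qquad Y_v=\prod_cY'_c .
\]
Here $c$ runs over the children of $v$, and $(X'_c,Y'_c)$ is obtained from $(u_c,X_c,Y_c)$ by the table \eqref{eq:table}. Put
\[
d(\Gamma)=\frac12\sum_v|u_v|\;-\;\frac12\,\#\{v\ne p: u_v\ne0\}\;-\;1 .
\]

\begin{theorem}\label{thm:top}
Let $L$ be a link of type $\Gamma$, where $\Gamma$ is reduced. Then $F_L$ has degree $d(\Gamma)\ge1$ in $z$. Up to a power of $a$, its leading coefficient is
\[
(a+a\inv)X_p,\qquad(a+a\inv)(X_p+Y_p),\qquad\text{or}\qquad(a+a\inv)Y_p,
\]
according as $u_p>0$, $u_p=0$ or $u_p<0$. In particular the leading coefficient lies in $\Pos$.
\end{theorem}

\begin{proof}
Because $W$ is commutative, all tangles in $\T_v$ have the same class
\[
t_v=g^{n_v}\prod_cR(t_c)\in W .
\]
Let $j_v$ be the number of children of $v$. We prove the following two statements together, by induction from the leaves.
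\begin{enumerate}
\item[(a)] The element $t_v$ is $j_v$--regular, and $(u,X,Y)(t_v)=(u_v,X_v,Y_v)$.
\item[(b)] If $v\ne p$, then Proposition \ref{prop:rotation}(2) applies to $t_v$.
\end{enumerate}
Statement (a) follows from Lemma \ref{lem:product} and from (a) and (b) for the children of $v$. Statement (b) is immediate if $j_v\ge2$. If $j_v\le1$, then $v$ has valence at most $2$, so $|n_v|\ge2$ and $|u_v|\ge4-j_v\ge3$. This completes the induction.

At the root, either $j_p\ge3$, or else $|n_p|\ge2$ and $|u_p|\ge4-j_p$. In both cases $j_p+|u_p|\ge3$. By \eqref{eq:N} and Proposition \ref{prop:rotation}(1), $F_L$ has degree $M(t_p)-1$ and the stated leading coefficient.

It remains to compute $M(t_p)$. By Lemma \ref{lem:product} and Proposition \ref{prop:rotation}(2),
\begin{equation}\label{eq:h}
h(t_v)=\sum_ch(Rt_c),\qquad h(Rt_c)=h(t_c)+\tfrac12\bigl(|u_c|-|\sgn u_c|\bigr).
\end{equation}
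Summing over the tree gives $M(t_p)=h(t_p)+\frac12|u_p|=d(\Gamma)+1$. Every term in this sum is non--negative. A vertex with no children contributes at least $3/2$, so the integer $M(t_p)$ is at least $2$.
\end{proof}

\begin{remark}\label{rem:examples}
Here are three examples.
\begin{enumerate}
\item The pretzel knot $8_{19}$ has a root of weight $0$ with leaves of weights $-3,-3,2$. The values of $u$ are $-6,-6,4$ at the leaves and $1$ at the root. So $d=6$.
\item The Borromean rings have two adjacent vertices of weight $0$, each carrying leaves of weights $2$ and $-2$. Both trivalent vertices have $u=0$, and $X_p=Y_p=1$. The highest term is $2(a+a\inv)z^5$, up to a power of $a$.
\item Take a root of weight $0$ with $r\ge2$ leaves of weight $2$ and $r$ leaves of weight $-2$. The link is a closed chain of $2r$ circles. Its crossing number is $4r$, by linking numbers, and $d=3r-1$, in agreement with \cite{KS}.
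\end{enumerate}
\end{remark}

\section{Diagrams with few crossings}

The diagram given by a reduced tree need not be efficient. We now redistribute its twists so as to bound the number of crossings in terms of $d(\Gamma)$. We keep the notation of Section \ref{sec:top}.

\begin{definition}
Let $\mathcal S$ be one of the sets $\T_v$, or one of the sets $R(\T_v)$ with $v\ne p$. Let $h$ and $u$ be the invariants of the common class of its members in $W$. Say that $\mathcal S$ has \emph{excess at most $x$} if, for all $S\in\mathcal S$ and $n\in\mathbb Z$, the tangle $Sg^n$ is isotopic to a diagram with at most
\[
h+\tfrac12|u+2n|+x
\]
crossings.
\end{definition}

\begin{lemma}\label{lem:excess1}
Suppose that $R(\T_c)$ has excess at most $x_c$ for each child $c$ of $v$. Let $\ell$ be the number of children with $u_c\ne0$. Then $\T_v$ has excess at most $\sum_cx_c+\lfloor\ell/2\rfloor$.
\end{lemma}

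\begin{proof}
Let $T\in\T_v$ and $n\in\mathbb Z$, and put $U=u_v+2n$. If $v$ has no children, then $Tg^n\cong g^{U/2}$ and the claim is clear. So assume that $v$ has children.

Put $\eps_c=u(Rt_c)=-\sgn u_c$, and note that $U\equiv\ell\pmod 2$. Among the children with $\eps_c\ne0$, form $\lfloor\ell/2\rfloor$ disjoint pairs. Assign the values $+1$ and $-1$ to the members of each pair, and $0$ to all other children. Then add $U$ to one of the values: to that of the unpaired child with $\eps_c\ne0$ if $\ell$ is odd, and to any one if $\ell$ is even. We obtain integers $U_c$ with
\[
U_c\equiv\eps_c\pmod 2,\qquad\sum_cU_c=U,\qquad\sum_c|U_c|\le|U|+2\lfloor\ell/2\rfloor .
\]
The integers $m_c=(U_c-\eps_c)/2$ have sum $n_v+n$. By flypes, $Tg^n$ is isotopic to a product of tangles $S_c\,g^{m_c}$ with $S_c\in R(\T_c)$. Hence it has a diagram with at most
\[
\sum_c\bigl(h(Rt_c)+\tfrac12|U_c|+x_c\bigr)\le h(t_v)+\tfrac12|U|+\lfloor\ell/2\rfloor+\sum_cx_c
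\]
crossings.
\end{proof}

\begin{lemma}\label{lem:excess2}
Suppose that $v\ne p$ and that $\T_v$ has excess at most $x$. Then $R(\T_v)$ has excess at most $x$ if $|u_v|\ne1$, and at most $x+1$ if $|u_v|=1$.
\end{lemma}

\begin{proof}
Let $T\in\T_v$, and put $M=M(t_v)$. The tangle $T$, and hence also $R(T)$, has a diagram with at most $M+x$ crossings. If $u_v=0$, then $h(Rt_v)=M$ and $u(Rt_v)=0$, so it suffices to append $|n|$ crossings.

Now let $s=\sgn u_v\ne0$. Then
\[
h(Rt_v)+\tfrac12|u(Rt_v)+2n|=M-\tfrac12+\tfrac12|2n-s| .
\]
This equals $M$ for $n=0$ and $n=s$, and grows by one with each step away from these two values. So only the case $n=s$ remains. By Lemma \ref{lem:moves}(3),
\[
R(T)\,g^s\cong R\bigl(R(T'g^{-s})\,g^{-s}\bigr)
\]
for some $T'\in\T_v$. The right side has a diagram with at most
\[
1+h(t_v)+\tfrac12|u_v-2s|+x
\]
crossings. This number is $M+x$ if $|u_v|\ge2$, and $M+x+1$ if $|u_v|=1$.
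\end{proof}

\begin{proposition}\label{prop:crossings}
A link of reduced type $\Gamma$ has a diagram with at most $(5\,d(\Gamma)+2)/3$ crossings.
\end{proposition}

\begin{proof}
We claim that, for $v\ne p$, the set $R(\T_v)$ has excess at most $\frac23h(Rt_v)-1$.

If $v$ has no children, then $|u_v|\ge4$, so the excess is at most $0$ by Lemmas \ref{lem:excess1} and \ref{lem:excess2}. Since $h(Rt_v)\ge3/2$, the claim holds.

Suppose that $v$ is any vertex with $j\ge1$ children, and that the claim holds for the children. By Lemma \ref{lem:excess1} and \eqref{eq:h}, $\T_v$ has excess at most
\begin{equation}\label{eq:excess}
\tfrac23h(t_v)-j+\lfloor\ell/2\rfloor\le\tfrac23h(t_v)-1 .
\end{equation}
Let $v\ne p$, and recall from \eqref{eq:h} that $h(Rt_v)\ge h(t_v)$. If $|u_v|\ne1$, the claim for $v$ follows from Lemma \ref{lem:excess2}. If $|u_v|=1$, then $\ell$ is odd, and $j\ge2$ because $\Gamma$ is reduced. Thus
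\[
j-\lfloor\ell/2\rfloor\ge j-\lfloor(j-1)/2\rfloor\ge2 .
\]
The left side of \eqref{eq:excess} is then at most $\frac23h(t_v)-2$, and the claim again follows from Lemma \ref{lem:excess2}.

Put $M=M(t_p)=d(\Gamma)+1$. If $p$ has a child, then \eqref{eq:excess} shows that each tangle in $\T_p$ has a diagram with at most
\[
M+\tfrac23h(t_p)-1\le\tfrac53M-1
\]
crossings. If $p$ is the only vertex, the tangle has a diagram with $M\le\frac53M-1$ crossings, since $M\ge2$. Finally, $\frac53M-1=(5\,d(\Gamma)+2)/3$.
\end{proof}

\section{Finiteness and detection of unlinks}

\begin{theorem}\label{thm:main}
Let $L$ be an arborescent link, and let $d$ be the degree of $F_L$ in $z$.
\begin{enumerate}
\item The coefficient of $z^d$ in $F_L$ lies in $\Pos$ or in $-\Pos$, and it lies in $\Pos$ if $L$ is non--split. In particular $\deg Q_L=d$.
\item We have $d\le c(L)\le2d$.
\item If $L$ is non--trivial, prime and non--split, then $d+1\le c(L)\le(5d+2)/3$.
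\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:reduction}, $L$ is a connected sum of links $L_1,\dots,L_r$ of reduced types $\Gamma_1,\dots,\Gamma_r$, and of some number $m$ of $2$--component unlinks. If $L$ is non--split, then $m=0$. We have
\[
F_L=\delta^m\prod_iF_{L_i},
\]
up to a power of $a$, and $\delta$ has degree $0$ and leading coefficient $-1$. By Theorem \ref{thm:top}, $d=\sum_id_i$ with $d_i=d(\Gamma_i)\ge1$, and the leading coefficient lies in $(-1)^m\Pos$. No element of $\Pos$ vanishes at $a=1$, so (1) follows.

The lower bounds in (2) and (3) follow from (1) and Section \ref{sec:kauffman}. By Proposition \ref{prop:crossings},
\[
c(L_i)\le\lfloor(5d_i+2)/3\rfloor\le2d_i ,
\]
where the last inequality uses $d_i\ge1$. Summing over $i$ gives (2). Each $L_i$ is non--trivial, since $d_i\ge1$. So in case (3) we have $r=1$ and $m=0$, and Proposition \ref{prop:crossings} gives the upper bound.
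\end{proof}

\begin{corollary}\label{cor:finite}\mbox{}
\begin{enumerate}
\item Only finitely many arborescent links have a given $Q$ polynomial. Hence only finitely many have a given Kauffman polynomial.
\item An arborescent link whose $Q$ polynomial or Kauffman polynomial equals that of an unlink is that unlink.
\end{enumerate}
\end{corollary}

\begin{proof}
The polynomial $Q_L$ determines the number of components of $L$, and by Theorem \ref{thm:main} it bounds $c(L)$. There are only finitely many links with a given number of components and bounded crossing number. If $Q_L$ is the polynomial of an unlink, then $d=0$, so $c(L)=0$.
\end{proof}

\begin{corollary}
Let $K_0$ be any knot, and let $K_1,\dots,K_r$ be non--trivial arborescent knots, with $r\ge1$. Then
\[
c(K_0\#K_1\#\cdots\#K_r)\ge1+\frac12\sum_{i=1}^rc(K_i).
\]
\end{corollary}

\begin{proof}
The degree of $Q$ is additive under connected sum, and $\deg Q_{K_0}\ge0$. By Theorem \ref{thm:main}, the degree for the sum is therefore at least $\frac12\sum_{i\ge1}c(K_i)>0$. Now apply fact (4) of Section \ref{sec:kauffman}.
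\end{proof}

For arbitrary summands, Lackenby \cite{Lac} proved an inequality of this kind with the constant $1/152$.

\begin{remark}
The bound $c\le2d$ is attained by connected sums of Hopf links. For prime links, the chains in Remark \ref{rem:examples}(3) suggest $4/3$ as the best possible replacement for $5/3$; we have not determined the optimal constant.

Corollary \ref{cor:finite} is false for $Q$ without the hypothesis of arborescence. It shows that none of Miyazawa's non--trivial links with trivial $Q$ polynomial \cite{Miy} is arborescent, and that only finitely many members of Kanenobu's infinite family with constant $Q$ polynomial \cite{Kan2} can be. Any affirmative answer to either question of the introduction must likewise use non--arborescent knots.
\end{remark}

\end{document}
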